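\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,array}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{C}^{\times}}
\newcommand{\Ga}{\mathbb{C}^{+}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Irrational Fano varieties with infinite automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
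We show that smooth Fano fourfolds with infinite automorphism groups are rational, with the exception of exactly $26$ families. In every dimension, we describe irrational smooth Fano varieties with a torus action of complexity three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

Smooth Fano threefolds with infinite automorphism groups were classified by Kuznetsov, Prokhorov, and Shramov~\cite{KPS} for Picard rank~$1$, and by Cheltsov, Przyjalkowski, and Shramov~\cite{CPS} in general. Both papers go through the lists of Iskovskikh, Mori, and Mukai. The threefolds they find have one feature in common.

\begin{theorem}[{see \cite[\S1]{CPS}}]
\label{theorem:threefolds}
A smooth Fano threefold with infinite automorphism group is rational.
\end{theorem}

In dimension four there is no list to go through, and it is pointed out in~\cite{CPS} that a similar classification is far away. Lindsay studied actions of $\Gm$ on Fano fourfolds of Picard rank~$1$ under additional assumptions on the action (see~\cite{Li25,Li26}). Theorem~\ref{theorem:threefolds} rests on Castelnuovo's rationality criterion, so its proof breaks down for fourfolds, cf.~\cite{PZ}. Its statement breaks down too, as one sees by multiplying $\PP^1$ by a stably irrational Fano threefold. There are also examples that are not products.

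\begin{example}
\label{example:nine}
Let $V_d$ be a smooth del Pezzo threefold of degree $d\in\{1,2,3\}$, that is, a sextic in $\PP(1,1,1,2,3)$, a quartic in $\PP(1,1,1,1,2)$, or a cubic in $\PP^4$, respectively. Write $-K_{V_d}\sim 2H$. The following fourfolds are Fano varieties acted on by $\Gm$.
\begin{itemize}
\item[$(\mathrm{I}_d)$] The $\PP^1$-bundle $\PP\big(\cO_{V_d}\oplus\cO_{V_d}(H)\big)$.
\item[$(\mathrm{II}_d)$] The blow up of $\PP^1\times V_d$ along $\{\infty\}\times S$, where $S\in|H|$ is a smooth surface.
\item[$(\mathrm{III}_d)$] The blow up of $\PP\big(\cO_{V_d}\oplus\cO_{V_d}(H)\big)$ along a smooth surface $S\in|2H|$ placed in a section with normal bundle $\cO_{V_d}(H)$.
\end{itemize}
\end{example}

Our main result says that there is nothing else. We make no assumptions on the Picard rank, on the index, or on the group.

\begin{theorem}
\label{theorem:main}
The following assertions hold.
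\begin{itemize}
\item[(i)] Let $X$ be a smooth Fano fourfold such that $\Aut(X)$ is infinite. Then $X$ is rational, unless $X\cong\PP^1\times V$ for an irrational smooth Fano threefold $V$, or $X$ is one of the fourfolds of Example~\ref{example:nine}.
\item[(ii)] These exceptions form $26$ deformation families. All of them have infinite automorphism groups, and a very general member of each family is not stably rational.
\end{itemize}
\end{theorem}

The invariants of the $26$ families are given in Table~\ref{table:main}. The proof gives the following in addition.

\begin{corollary}
\label{corollary:linear}
Let $X$ be a smooth Fano fourfold that is not one of the exceptions in Theorem~\ref{theorem:main}; this is so, for instance, if the Picard rank of $X$ is $1$ or at least $5$. Then every faithful action of $\Gm$ or $\Ga$ on $X$ is birationally equivalent to a linear action on $\PP^4$.
\end{corollary}

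For torus actions with three-dimensional quotient, we obtain an answer in every dimension.

\begin{theorem}
\label{theorem:complexity}
Let $X$ be an irrational smooth Fano variety of dimension $n$ with a faithful action of the torus $T=(\Gm)^{n-3}$. Then there is a $T$-invariant morphism $X\to V$ onto an irrational smooth Fano threefold whose general fiber is a smooth toric Fano variety $F$. Moreover, one has $X\cong V\times F$, unless $V$ is a del Pezzo threefold of degree at most $3$.
\end{theorem}

Both theorems are deduced from a splitting result that holds for quotients of any dimension.

\begin{theorem}
\label{theorem:splitting}
Let $X$ be a smooth Fano variety with a faithful action of a group $\Gamma$, where $\Gamma$ is a torus or $\Gamma\cong\Ga$. Suppose that the rational quotient $Z$ of $X$ by $\Gamma$ is not ruled. Then one of the following cases occurs.
\begin{itemize}
\item[(i)] One has $X\cong V\times F$, where $V$ is a smooth Fano variety with trivial action of $\Gamma$, and $F$ is a smooth toric Fano variety on which $\Gamma$ has a dense orbit.
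\item[(ii)] There is a subvariety $Y\subset X$, pointwise fixed by $\Gamma$ and birational to $Z$, such that the divisor $K_{\widetilde{Y}}-\nu^*K_X$ is not pseudo-effective, where $\nu\colon\widetilde{Y}\to Y$ is a resolution of singularities.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{corollary:rigid}
Let a torus or $\Ga$ act faithfully on a smooth Fano variety $X$. Suppose that the rational quotient is birational to a birationally rigid smooth Fano variety whose Picard group is generated by the canonical class. Then $X$ is a product as in Theorem~\ref{theorem:splitting}(i).
\end{corollary}

By~\cite{dF}, this applies if the quotient is birational to a smooth hypersurface of degree $N\ge 4$ in $\PP^N$.

\begin{remark}
We do not classify the rational Fano fourfolds with infinite automorphism groups, so the four-dimensional problem raised in~\cite{CPS} is solved here only in its irrational part. We also do not claim that every member of the $26$ families is irrational.
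\end{remark}

Our treatment of tori uses the decomposition of Bia{\l}ynicki-Birula~\cite{BB}. The inequality~\eqref{eq:delta} is a form of the convexity that underlies the polyhedral divisors of Altmann and Hausen~\cite{AH}, which S\"u{\ss}~\cite{Su} applied to Fano threefolds. The way we handle flips in Lemma~\ref{lemma:contraction} is due to Casagrande~\cite{Ca}, and the last step of the proof of Theorem~\ref{theorem:main} uses a classification by Casagrande and Druel~\cite{CD}.

\medskip

The paper is organized as follows. In \S\ref{section:preliminaries} we collect some consequences of Mori theory for non-ruled threefolds. In \S\ref{section:torus} and \S\ref{section:additive} we prove Theorem~\ref{theorem:splitting} for tori and for the additive group, respectively. In \S\ref{section:complexity} we prove Theorem~\ref{theorem:complexity}, and in \S\ref{section:fourfolds} we prove Theorem~\ref{theorem:main}. Appendix~\ref{section:table} contains the table of exceptions.

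\smallskip
\textbf{Notation and conventions.}
We work over $\CC$. A variety is \emph{ruled} if it is birational to a product with $\PP^1$. A rationally connected threefold is ruled if and only if it is rational. The \emph{rational quotient} of $X$ by a group $\Gamma$ is a projective variety with function field $\CC(X)^\Gamma$. We write $\rho(X)$ for the Picard rank of $X$, and $\Aut^0(X)$ for the identity component of $\Aut(X)$. The symbols $V_d$ and $H$ have the same meaning as in Example~\ref{example:nine}; in particular, $d\le 3$.

\section{Preliminaries}
\label{section:preliminaries}

The automorphism group of a smooth Fano variety is a linear algebraic group. Thus, if it is infinite, it contains $\Gm$ or $\Ga$. Every contraction of a Fano variety $X$ is $\Aut^0(X)$-equivariant.

We will meet del Pezzo varieties $(D,L)$ in the sense of Fujita, which may be singular and even non-normal. Let $\dim D=3$ and $e=L^3$. If $e\ge 3$, then $L$ embeds $D$ into $\PP^{e+1}$. If $e\le 3$, then $D$ is a hypersurface of the same degree in the same weighted projective space as $V_e$, and $L=\cO_D(1)$. See~\cite{Fu90a} and~\cite[\S6]{Fu90b}.

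\begin{lemma}
\label{lemma:dP}
Let $(D,L)$ be a three-dimensional del Pezzo variety that is not ruled. Then $L^3\le 3$, and every point of $D$ lies on a curve $C$ with $L\cdot C=1$.
\end{lemma}

\begin{proof}
Suppose that $e=L^3\ge 4$. Project $D\subset\PP^{e+1}$ from a general point of $D$, and repeat this $e-3$ times in total. Each projection is birational onto its image, and lowers the degree by one. We arrive at a cubic in $\PP^4$. It contains a plane, namely, the image of the tangent space at the last center. The hyperplanes through this plane cut out a pencil of residual surfaces of degree at most $2$. So $D$ is ruled by Tsen's theorem, which is not the case.

Thus $e\le 3$, and $D$ is a limit of smooth hypersurfaces $V_e$. The latter are covered by lines. Hence every point of $D$ lies on an effective one-cycle of degree $1$.
\end{proof}

\begin{lemma}
\label{lemma:adjunction}
Let $Y$ be a smooth projective threefold that is not ruled, and let $L$ be an ample divisor on $Y$ such that $K_Y+L$ is not pseudo-effective. Then $Y\cong V_d$ and $L\sim H$.
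\end{lemma}

\begin{proof}
We use induction on $\rho(Y)$. There is an extremal ray on which $K_Y+L$ is negative. Every curve $C$ in this ray satisfies $-K_Y\cdot C>L\cdot C\ge 1$. By Mori's classification~\cite{Mo}, the contraction $\sigma\colon Y\to Y'$ of the ray is one of the following.

It may be a smooth conic bundle such that $L$ has degree $1$ on the fibers, or a fibration into planes or quadrics over a curve. In these cases $Y$ is ruled.

It may be a contraction to a point. Then $Y$ is a Fano threefold of Picard rank $1$ and index at least $2$. Since $Y$ is irrational, we get $Y\cong V_d$, and then $L\sim H$.

Finally, it may be the blow up of a smooth point $P\in Y'$ with exceptional divisor $E$. Then $L\sim\sigma^*L'-E$, and $L'$ is ample by the Nakai--Moishezon criterion. Since
$$
K_Y+L\sim\sigma^*(K_{Y'}+L')+E,
$$
the divisor $K_{Y'}+L'$ is not pseudo-effective. By induction, $Y'\cong V_d$ and $L'\sim H$. Then $L$ has non-positive degree on the proper transform of a line through $P$, which is absurd.
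\end{proof}

\begin{lemma}
\label{lemma:contraction}
Let $X$ be a smooth Fano fourfold, and let $D\subset X$ be a non-ruled prime divisor such that $h^0(X,mD)=1$ for all $m\ge 1$. Then there is an extremal contraction of $X$ that maps $D$ to a point.
\end{lemma}

\begin{proof}
By~\cite{BCHM}, the variety $X$ is a Mori dream space. Run the $D$-minimal model program with scaling of $-K_X$. At the $i$-th step we contract a ray that is negative on the proper transform $D_i\subset X_i$ of $D$, and is trivial on $D_i-t_iK_{X_i}$ for some $t_i>0$. So this ray is $K_{X_i}$-negative. As long as all steps are flips, the divisor $D_i$ is not nef, because otherwise a multiple of $D$ would move. Thus we get a sequence of flips
$$
X=X_0\dashrightarrow X_1\dashrightarrow\ldots\dashrightarrow X_r
$$
followed by a contraction $\varphi$ of the divisor $D_r$.

By~\cite{Ka}, a flip of a smooth fourfold replaces disjoint planes with normal bundles $\cO(-1)^{\oplus 2}$ by curves of canonical degree $1$, and the result is smooth. Suppose that $X\dashrightarrow X_i$ is a simultaneous flip of disjoint planes of this kind, and let $\Sigma_i\subset X_i$ be the union of the new curves. Let $p\colon W\to X$ be the blow up of the planes, let $E$ be its exceptional divisor, and let $q\colon W\to X_i$ be the induced morphism. Then
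$$
q^*(-K_{X_i})\sim p^*(-K_X)+E.
$$
Hence a curve that meets $\Sigma_i$ and is not contained in it has anticanonical degree at least $2$. Therefore,
\begin{equation}
\label{eq:disjoint}
\text{every curve $C\subset X_i$ with $-K_{X_i}\cdot C=1$ is disjoint from $\Sigma_i$.}
\end{equation}
In particular, the planes flipped at the next step are disjoint from $\Sigma_i$. By induction, \eqref{eq:disjoint} holds for $i=r$.

If $\varphi(D_r)$ is a surface, then $\varphi$ is generically its blow up by~\cite{An}. If $\varphi(D_r)$ is a curve, then $D_r$ is a bundle of planes or quadrics over it by~\cite{Ta}. In both cases $D$ is ruled. So $\varphi(D_r)$ is a point. By~\cite{Be,Fu90a}, either $D_r$ is $\PP^3$ or a quadric, or $(D_r,-K_{X_r}|_{D_r})$ is a del Pezzo variety. Since $D$ is not ruled, Lemma~\ref{lemma:dP} shows that every point of $D_r$ lies on a curve of anticanonical degree $1$. Thus $D_r\cap\Sigma_r=\varnothing$ by~\eqref{eq:disjoint}. But if $r>0$, then $D_r$ is positive on the curves created by the last flip. Hence $r=0$.
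\end{proof}

We will also use the following classification.

\begin{theorem}[{\cite[Lemma~3.1, Example~3.4, and Theorem~3.8]{CD}}]
\label{theorem:CD}
Let $X$ be a smooth Fano variety of dimension at least $3$ with $\rho(X)>1$, and let $D\subset X$ be a prime divisor such that all curves in $D$ are numerically proportional in $X$. Then one of the following cases occurs.
\begin{itemize}
\item[(i)] One has $\rho(X)=2$, and there is an extremal ray positive on $D$ whose contraction is either a blow up of a smooth subvariety of codimension $2$, or a conic bundle over a smooth Fano variety.
\item[(ii)] One has $\rho(X)=3$. There are a smooth Fano variety $V$ with $\Pic(V)=\ZZ A$ for an ample divisor $A$, and integers $a\ge 0$ and $b\ge 1$, such that $X$ is the blow up of $\PP(\cO_V\oplus\cO_V(aA))$ along a smooth member of $|bA|$ placed in a section with normal bundle $\cO_V(aA)$.
\end{itemize}
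\end{theorem}

\section{Torus actions}
\label{section:torus}

In this section we consider a smooth Fano variety $X$ with a faithful action of a $k$-dimensional torus $T$ whose rational quotient $Z$ is not ruled. If $Z$ is a point, then $X$ is toric, so we assume that $\dim Z>0$. Let $M$ be the character lattice of $T$.

Take a general one-parameter subgroup $\lambda$ of $T$. There is a unique component $Y$ of the fixed locus $X^T$ such that the set
$$
U_Y=\big\{x\in X \mid \lim_{t\to 0}\lambda(t)x\in Y\big\}
$$
is open in $X$. We call the components that arise in this way \emph{sources}. They are smooth and projective. By~\cite{BB}, the limit map $U_Y\to Y$ is a Zariski locally trivial fibration whose fiber is a representation of $T$.

\begin{lemma}
\label{lemma:sources}
Every source $Y$ has codimension $k$, and the map $U_Y\to Y$ identifies $\CC(Y)$ with $\CC(Z)$. The weights $u_1,\ldots,u_k$ of the fiber coordinates $x_1,\ldots,x_k$ form a basis of $M$.
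\end{lemma}

\begin{proof}
The field $\CC(Z)$ is generated over $\CC(Y)$ by the Laurent monomials of weight zero in the fiber coordinates. So it is purely transcendental over $\CC(Y)$. Since $Z$ is not ruled, the two fields coincide, and the weights are linearly independent. They generate $M$ because the action is faithful.
\end{proof}

Put
$$
v_Y=-(u_1+\ldots+u_k).
$$
Let $F$ be the closure of a general $T$-orbit. Each fixed point of $F$ is the limit of a general point under a general one-parameter subgroup, and thus lies in a source. Therefore, $F$ is covered by the charts $F\cap U_Y\cong\mathbb{A}^k$, and is a smooth toric variety. The line bundles $-K_X|_F$ and $-K_F$ have the same weights at the fixed points, so $F$ is a Fano variety. The points $v_Y$ are the vertices of its anticanonical polytope $\Delta$, which contains the origin in its interior. Fix positive rational numbers $\mu_Y$ such that
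\begin{equation}
\label{eq:barycenter}
\sum_Y\mu_Y=1,\qquad \sum_Y\mu_Yv_Y=0.
\end{equation}

Choose rational functions $\chi^u$ on $X$ of weight $u\in M$ such that $\chi^{u+u'}=\chi^u\chi^{u'}$. Choose a non-zero rational form $\omega$ of top degree on $Z$, and let $K_Y$ be its divisor on a source $Y$. Locally over $Y$ we can write $\chi^{u_i}=h_ix_i$ with $h_i\in\CC(Y)$. For $u=\sum c_iu_i$ in $M_\QQ$, the divisors $\sum c_i\operatorname{div}(h_i)$ glue to a $\QQ$-divisor $A_Y(u)$ on $Y$, which depends linearly on $u$. Put
$$
D_Y(u)=-K_Y+A_Y(u),\qquad L_Y=-K_X|_Y.
$$
The conormal bundle of $Y$ is $\bigoplus\cO_Y(A_Y(u_i))$. Hence
\begin{equation}
\label{eq:adjunction}
L_Y\sim D_Y(v_Y),\qquad K_Y+L_Y\sim A_Y(v_Y).
\end{equation}

Up to a sign, the form
$$
\Omega=\omega\wedge\frac{d\chi^{u_1}}{\chi^{u_1}}\wedge\ldots\wedge\frac{d\chi^{u_k}}{\chi^{u_k}}
=\omega\wedge\frac{dx_1}{x_1}\wedge\ldots\wedge\frac{dx_k}{x_k}
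$$
does not depend on $Y$. For $u\in M_\QQ$ and a positive integer $m$ with $mu\in M$, put
$$
E(m,u)=\big\{f\in\CC(Z)\mid f\chi^{mu}\Omega^{-m}\in H^0(X,-mK_X)\big\}.
$$
These are the weight spaces of $H^0(X,-mK_X)$.

\begin{lemma}
\label{lemma:sections}
For every source $Y$, the following assertions hold.
\begin{itemize}
\item[(i)] One has $E(m,u)\subset H^0(Y,mD_Y(u))$. If $u\notin\Delta$, then $E(m,u)=0$.
\item[(ii)] If $u=v_Y$ or $u=v_Y+u_i$, then $E(m,u)$ generates the sheaf $\cO_Y(mD_Y(u))$ for all sufficiently divisible $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u=\sum c_iu_i$. Locally over $Y$ one has
\begin{equation}
\label{eq:local}
f\chi^{mu}\Omega^{-m}=\pm\Big(f\prod h_i^{mc_i}\,\omega^{-m}\Big)\prod x_i^{m(c_i+1)}\,(dx_1\wedge\ldots\wedge dx_k)^{-m}.
\end{equation}
This section is regular on $U_Y$ if and only if $f\in H^0(Y,mD_Y(u))$ and $c_i\ge -1$ for all $i$. The latter inequalities, taken for all sources, define $\Delta$. This proves~(i).

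Let $-mK_X$ be very ample, and let $y\in Y$. There is a semi-invariant section $s_0$ of $-mK_X$ that does not vanish at $y$. By~\eqref{eq:local} it comes from an element of $E(m,v_Y)$ that generates $\cO_Y(mD_Y(v_Y))$ at $y$.

Now let $C\subset X$ be the closure of the $x_i$-axis in the fiber of $U_Y$ over $y$, and put $e=-K_X\cdot C\ge 1$. Choose a semi-invariant section $s_\infty$ of $-mK_X$ that does not vanish at the point $x_i=\infty$ of $C$. Neither $s_0$ nor $s_\infty$ vanishes on the open orbit in $C$. So $s_\infty/s_0$ restricts to a non-zero multiple of $x_i^{me}$, and $s_\infty$ comes from $E(m,v_Y+eu_i)$. The section $s_0^{e-1}s_\infty$ comes from $E(me,v_Y+u_i)$ and does not vanish identically on $C$. By~\eqref{eq:local} it gives a generator of $\cO_Y(meD_Y(v_Y+u_i))$ at $y$. Since $Y$ is quasi-compact, this proves~(ii).
\end{proof}

Let $W$ be a smooth projective model of $Z$ such that the birational maps $g_Y\colon W\to Y$ to all sources are morphisms. For two sources $Y$ and $Y'$, the space $E(m,v_Y)$ generates $\cO_W(mg_Y^*D_Y(v_Y))$, and consists of sections of $\cO_W(mg_{Y'}^*D_{Y'}(v_Y))$. Thus we have an inequality of divisors
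\begin{equation}
\label{eq:delta}
\delta(Y,Y')=g_{Y'}^*D_{Y'}(v_Y)-g_Y^*D_Y(v_Y)\ge 0.
\end{equation}

The next lemma proves Theorem~\ref{theorem:splitting} for tori.

\begin{lemma}
\label{lemma:torus-splitting}
Suppose that $K_Y+L_Y$ is pseudo-effective for every source $Y$. Then all sources are isomorphic to one smooth Fano variety $V$, and there is a $T$-equivariant isomorphism $X\cong V\times F$.
\end{lemma}

\begin{proof}
Average~\eqref{eq:delta} over both arguments using~\eqref{eq:barycenter}. The canonical divisors cancel, and $\sum_Y\mu_YA_{Y'}(v_Y)=0$ for each $Y'$. We are left with
$$
\sum_{Y,Y'}\mu_Y\mu_{Y'}\,\delta(Y,Y')+\sum_Y\mu_Y\,g_Y^*A_Y(v_Y)=0.
$$
The terms of the first sum are effective, and those of the second one are pseudo-effective by~\eqref{eq:adjunction}. Hence $\delta(Y,Y')=0$ for all $Y$ and $Y'$, and every $A_Y(v_Y)$ is numerically trivial. In particular, $-K_Y$ is ample.

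The affine maps $u\mapsto g_{Y'}^*D_{Y'}(u)$ for different $Y'$ agree at all vertices of $\Delta$, so they coincide. Taking $u=0$, we see that the pull backs to $W$ of the ample divisors $-K_{Y'}$ coincide. So the birational maps between the sources are isomorphisms. Identify all sources with one Fano variety $V$. Then $A(u)=A_Y(u)$ does not depend on $Y$.

The divisor $A(u)$ is numerically trivial at the vertices of $\Delta$, and thus for every $u\in M$. Since $V$ is a Fano variety, it is principal. Multiplying the functions $\chi^u$ by suitable elements of $\CC(Z)$, we may assume that $A(u)=0$ for all $u$. Then $\chi^{u_1},\ldots,\chi^{u_k}$ are global fiber coordinates on $U_Y$. This means that the birational map $V\times F\dashrightarrow X$ determined by the functions $\chi^u$ restricts to an isomorphism $V\times(F\cap U_Y)\cong U_Y$ for each $Y$. So it is a birational morphism and a local isomorphism between projective varieties, that is, an isomorphism.
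\end{proof}

\section{Actions of the additive group}
\label{section:additive}

In this section we consider a smooth Fano variety $X$ of dimension $n\ge 2$ with a non-trivial action of $\Ga$ whose rational quotient $Z$ is not ruled.

By Rosenlicht's theorem, there is an equivariant birational map $Z\times\PP^1\dashrightarrow X$, where $\Ga$ acts on $\PP^1$ by translations. By Abhyankar's lemma, a divisor that is exceptional over a smooth variety is ruled (see~\cite[Theorem~VI.1.2]{Ko}). Hence $Z\times\{\infty\}$ is mapped birationally onto a prime divisor $D\subset X$, which is pointwise fixed. It follows that our map restricts to an open embedding
\begin{equation}
\label{eq:open}
Z^\circ\times\PP^1\hookrightarrow X
\end{equation}
for some dense open subset $Z^\circ\subset Z$. In particular, the closure $C$ of a general orbit satisfies $D\cdot C=1$.

\begin{lemma}
\label{lemma:additive}
Either $D^2\cdot A^{n-2}<0$ for every ample divisor $A$ on $X$, or there is an equivariant isomorphism $X\cong D\times\PP^1$.
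\end{lemma}

\begin{proof}
Let $v$ be the vector field of the action. In terms of~\eqref{eq:open}, one has $v=-s^2\partial/\partial s$, where $s$ is a coordinate at $\infty\in\PP^1$. So the divisorial part of the zero scheme of $v$ is $2D+R$, where $R$ is effective and does not contain $D$. Regard $v$ as a section $w$ of $T_X(-2D-R)$. Applying the natural map $T_X|_D\to\cO_D(D)$, we obtain a section
$$
\theta\in H^0\big(D,\cO_D(-D-R)\big).
$$
It is non-zero, because $w$ is transversal to $D$ at a general point. Thus
$$
-D|_D\sim R|_D+\operatorname{div}(\theta),
$$
and the right hand side is an effective Cartier divisor. If it is non-zero, then $D^2\cdot A^{n-2}<0$.

Suppose that it is zero. Then $\cO_D(D)$ is trivial. Since $H^1(X,\cO_X)=0$, the linear system $|D|$ gives an equivariant morphism $\phi\colon X\to\PP^1$. As $D\cdot C=1$, the group acts non-trivially on $\PP^1$, and the corresponding vector field has a double zero at $\phi(D)$ and no other zeros. It follows that $R=0$, and that $d\phi(w)$ is a nowhere vanishing section of $\phi^*T_{\PP^1}(-2D)$. So $\phi$ is smooth, and $w$ spans a foliation by curves that is transversal to all its fibers. Since $\phi$ is proper and $\PP^1$ is simply connected, the leaves are sections of $\phi$. They give the required isomorphism.
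\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:splitting}]
By Lemma~\ref{lemma:torus-splitting}, we may assume that $\Gamma\cong\Ga$ and $n\ge 2$. By Lemma~\ref{lemma:additive}, we may assume that $D^2\cdot A^{n-2}<0$. Let $\nu\colon\widetilde{D}\to D$ be a resolution. Since the conductor of the normalization of $D$ is effective, the adjunction formula gives
$$
\big(K_{\widetilde{D}}-\nu^*K_X\big)\cdot(\nu^*A)^{n-2}\le D^2\cdot A^{n-2}<0.
$$
So case~(ii) occurs with $Y=D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:rigid}]
Let $Z$ be the birationally rigid model of the quotient. It is not ruled. Suppose that case~(ii) of Theorem~\ref{theorem:splitting} occurs, and put $L=-\nu^*K_X$. Choose an ample $\QQ$-divisor $A$ on $\widetilde{Y}$ such that $K_{\widetilde{Y}}+L+A$ is still not pseudo-effective. By~\cite{BCHM}, the minimal model program for $\widetilde{Y}$ with scaling of $L+A$ ends with a Mori fiber space, and the image of $K_{\widetilde{Y}}+t(L+A)$ is numerically trivial on its fibers for some $t>1$. By rigidity, this Mori fiber space is $Z$ over a point. The image of $L$ on $Z$ is a big integral divisor, and thus a positive integral multiple of $-K_Z$. This contradicts $t>1$.
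\end{proof}

\section{Torus actions of complexity three}
\label{section:complexity}

In this section we prove Theorem~\ref{theorem:complexity}. The variety $X$ is birational to $Z\times T$, so the rationally connected threefold $Z$ is irrational, and hence not ruled. We use the notation of \S\ref{section:torus}. By Lemmas~\ref{lemma:torus-splitting} and~\ref{lemma:adjunction}, either $X$ is a product as required, or there is a source $V\cong V_d$ with $L_V\sim H$. We assume the latter, and show that the quotient map $X\dashrightarrow V$ is a morphism.

Fix a divisor $H$ in its class. Since $\Pic(V)=\ZZ H$, we can choose the functions $\chi^u$ so that
$$
A_V(u)=\langle\alpha,u\rangle H
$$
for some $\alpha\in\operatorname{Hom}(M,\ZZ)$. Then $D_V(u)\sim_{\QQ}(2+\langle\alpha,u\rangle)H$, and $\langle\alpha,v_V\rangle=-1$. Call a rational point $u\in\Delta$ \emph{free} if $E(m,u)$ generates $\cO_V(mD_V(u))$ for some $m$. Multiplying sections, we see that a rational convex combination of free points is free.

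\begin{lemma}
\label{lemma:free}
The origin is a free point.
\end{lemma}

\begin{proof}
A general line $\ell\subset V$ misses any given subset of codimension $2$, so we can regard it as a curve in $W$. For every source $Y$, the inequality $\delta(Y,V)\cdot\ell\ge 0$ gives
\begin{equation}
\label{eq:line}
1\le g_Y^*L_Y\cdot\ell\le 2+\langle\alpha,v_Y\rangle.
\end{equation}
Thus the minimum of $\alpha$ on $\Delta$ equals $-1$.

Let $Y$ be a source with $\langle\alpha,v_Y\rangle=-1$. By~\eqref{eq:line}, we have $\delta(Y,V)\cdot\ell=0$, and the curves $g_Y(\ell)$ have $L_Y$-degree $1$. They form a covering family of rational curves, so $-K_Y\cdot g_Y(\ell)\ge 2$, and $K_Y+L_Y$ is not pseudo-effective. By Lemma~\ref{lemma:adjunction}, the threefold $Y$ is del Pezzo with $\Pic(Y)=\ZZ L_Y$. The curves $g_Y(\ell)$ fill a component of the surface of lines on $Y$, so a general one misses any given subset of codimension $2$ in $Y$. Now $\delta(Y,V)\cdot\ell=0$ implies that the effective divisor $\delta(Y,V)$ is $g_Y$-exceptional. It is also $g_Y$-nef, because
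$$
\delta(Y,V)\sim g_V^*H-g_Y^*L_Y.
$$
By the negativity lemma, $\delta(Y,V)=0$. Hence the birational map $Y\dashrightarrow V$ is an isomorphism, and $A_Y(v_Y)=A_V(v_Y)$.

Let $u_1,\ldots,u_k$ be the weights at this source $Y$. Lemma~\ref{lemma:sections} gives $D_Y(v_Y+u_i)\le D_V(v_Y+u_i)$, so that $A_Y(u_i)\le A_V(u_i)$ for all $i$. The sum of these inequalities is an equality, because $\sum u_i=-v_Y$. Therefore, $A_Y=A_V$, and all points $v_Y+u_i$ are free by Lemma~\ref{lemma:sections}(ii).

It remains to find the vertices of the slice $\Delta\cap\{\alpha=0\}$. The function $\alpha$ takes integer values at the vertices of $\Delta$, and its minimum is $-1$. So every vertex of the slice lies on an edge of $\Delta$ that starts at a vertex $v_Y$ with $\langle\alpha,v_Y\rangle=-1$. The edges at $v_Y$ have directions $u_1,\ldots,u_k$, and the integers $\langle\alpha,u_i\rangle$ are non-negative with sum $1$. Thus every vertex of the slice is one of the free points $v_Y+u_i$. The origin is their convex combination.
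\end{proof}

For a rational point $u\in\Delta$, let $X^{ss}(u)$ be the set of points where some section coming from some $E(m,u)$ does not vanish. Let $Q_u$ be the GIT quotient of $X^{ss}(u)$ by $T$. It is a normal projective variety. Since $u$ is a convex combination of the points $v_Y$, Lemma~\ref{lemma:sections}(ii) shows that the function field of $Q_u$ is $\CC(Z)$.

\begin{lemma}
\label{lemma:quotients}
For every rational point $u\in\Delta$, the birational map $V\dashrightarrow Q_u$ is an isomorphism.
\end{lemma}

\begin{proof}
First let $u$ be general, so that all points of $X^{ss}(u)$ have finite stabilizers. Let $\pi\colon X^{ss}(u)\to Q_u$ be the quotient map. The vector fields of $T$ span a trivial subbundle $\mathcal{T}$ of the tangent bundle. Over the smooth locus of $Q_u$, the differential of $\pi$ gives a homomorphism
$$
\cO_X(-K_X)\cong\det(T_X/\mathcal{T})\to\pi^*\cO_{Q_u}(-K_{Q_u}),
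$$
which takes $\Omega^{-1}$ to $\pm\omega^{-1}$. So for $f\in E(m,0)$ the section $f\omega^{-m}$ of $-mK_{Q_u}$ is regular in codimension $1$.

Suppose that a prime divisor $S\subset Q_u$ is exceptional over $V$. By Lemma~\ref{lemma:free}, we can choose $f$ so that $f\omega^{-m}$ generates $\cO_V(-mK_V)$ at the generic point of the center of $S$. Since $V$ is smooth, the discrepancy of $S$ is positive, and $f\omega^{-m}$ has a pole along $S$. This is a contradiction.

Now let $p\colon W'\to V$ and $q\colon W'\to Q_u$ be a common resolution. We have just seen that every $p$-exceptional divisor is $q$-exceptional. Let $B$ be a general very ample divisor on $Q_u$. Its proper transform $B_V$ on $V$ is ample, because $\rho(V)=1$. The divisor $p^*B_V-q^*B$ is effective and $p$-exceptional. It is thus $q$-exceptional and $q$-nef, so it is zero. Hence $V\cong Q_u$.

For arbitrary $u$, choose a general $u'\in\Delta$ so close to $u$ that $X^{ss}(u')\subset X^{ss}(u)$. We get a birational morphism $V\cong Q_{u'}\to Q_u$. It is an isomorphism, since $\rho(V)=1$ and $Q_u$ is normal.
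\end{proof}

The open sets $X^{ss}(u)$ cover $X$. By Lemma~\ref{lemma:quotients}, the map $X\dashrightarrow V$ is regular on each of them. Its general fiber is the closure $F$ of a general orbit. This completes the proof of Theorem~\ref{theorem:complexity}.

\begin{remark}
Non-trivial fibrations occur in every dimension $n\ge 4$. An example is the Fano variety $\PP\big(\cO_{V_d}^{\oplus(n-3)}\oplus\cO_{V_d}(H)\big)$ of one-dimensional quotients.
\end{remark}

\section{Fourfolds}
\label{section:fourfolds}

Theorem~\ref{theorem:main}(i) and Corollary~\ref{corollary:linear} follow from the next lemma. Indeed, a fourfold with a faithful action of $\Gamma\cong\Gm$ or $\Gamma\cong\Ga$ is equivariantly birational to $Z\times\Gamma$. If $Z$ is rational, this is birational to a linear action on $\PP^4$.

\begin{lemma}
\label{lemma:fourfolds}
Let $X$ be a smooth Fano fourfold with a faithful action of $\Gamma\cong\Gm$ or $\Gamma\cong\Ga$ whose rational quotient $Z$ is irrational. Then either $X\cong\PP^1\times V$ for an irrational smooth Fano threefold $V$, or $X$ is one of the fourfolds of Example~\ref{example:nine}.
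\end{lemma}

\begin{proof}
The threefold $Z$ is rationally connected, so it is not ruled. Suppose that $X$ is not a product as in the statement. Then there is a pointwise fixed prime divisor $D$, birational to $Z$, such that no positive multiple of $D|_D$ is effective. For $\Gm$, this is a source provided by Lemma~\ref{lemma:torus-splitting}, whose normal bundle is $K_D+L_D$. For $\Ga$, this follows from Lemma~\ref{lemma:additive}. In both cases $X$ contains an invariant open subset $Z^\circ\times\PP^1$, and the closure $C$ of a general orbit satisfies $D\cdot C=1$.

It follows that $h^0(X,mD)=1$ for all $m\ge 1$. By Lemma~\ref{lemma:contraction}, the divisor $D$ is mapped to a point by the contraction of an extremal ray $R_0$, and $D\cdot R_0<0$. So we can apply Theorem~\ref{theorem:CD}.

Suppose that $\rho(X)=2$, and let $R_1$ be the other extremal ray. Let $\mathcal{P}$ be the proper transform on $X$ of a very ample linear system on $Z$. It has no fixed components, and $\mathcal{P}\cdot C=0$. The curves in each of the rays $R_0$ and $R_1$ sweep out at least a divisor, so $\mathcal{P}$ is nef. Hence the class of $C$ lies on an extremal ray, which is $R_1$ because $D\cdot C>0$. Thus the contraction $\pi\colon X\to V$ of $R_1$ is a conic bundle with general fiber $C$, and $V$ is an irrational smooth Fano threefold of Picard rank $1$.

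A component of a singular fiber of $\pi$ would be numerically equivalent to $\frac{1}{2}C$, which is impossible since $D\cdot C=1$. So $\pi$ is a $\PP^1$-bundle. The morphism $D\to V$ is finite and birational, so $D$ is a section. Both $-K_X|_D$ and $-D|_D$ are ample, and their sum is $-K_D$. Therefore, $V$ has index at least $2$. Being irrational, it is isomorphic to $V_d$, and $D|_D\sim -H$. The sequence
$$
0\to\cO_V\to\pi_*\cO_X(D)\to\cO_V(-H)\to 0
$$
splits by Kodaira vanishing. Hence $X$ has type $\mathrm{I}_d$.

Suppose that $\rho(X)=3$, and use the notation of Theorem~\ref{theorem:CD}(ii). The conic bundle $X\to V$ is $\Gamma$-equivariant. It is finite on $D$, because all curves in $D$ are numerically proportional. Since $D$ is pointwise fixed, $\Gamma$ acts trivially on $V$. So $V$ is birational to $Z$, and is irrational.

The conic bundle has two sections with normal bundles $\cO_V(-aA)$ and $\cO_V((a-b)A)$. Let $i$ be the index of $V$. Restricting $-K_X$ to these sections, we get
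$$
a\le i-1,\qquad b-a\le i-1.
$$
Since $b\ge 1$, we have $i\ge 2$. So $V\cong V_d$ and $i=2$, and $(a,b)$ is $(0,1)$, $(1,1)$, or $(1,2)$. The first pair gives type $\mathrm{II}_d$, and the last one gives type $\mathrm{III}_d$. If $(a,b)=(1,1)$, then contracting the other components of the singular fibers presents $X$ as a blow up of $\PP^1\times V$ (see~\cite[Example~3.4]{CD}), and we get type $\mathrm{II}_d$ again.
\end{proof}

\begin{lemma}
\label{lemma:invariants}
The fourfolds of Example~\ref{example:nine} are Fano varieties with the invariants given in Table~\ref{table:main}.
\end{lemma}

\begin{proof}
For type $\mathrm{I}_d$, one has $-K_X\sim 2\xi+H$, where the tautological class $\xi$ is nef. So $-K_X$ is ample, and $\xi^2=\xi H$ gives $(-K_X)^4=80d$. For the other two types, the inequalities $a\le i-1$ and $b-a\le i-1$ are also sufficient for the ampleness of $-K_X$, see~\cite[\S3]{CD}. Their degrees and Hodge numbers follow from the formulas for a blow up.

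The group $\Aut(V_d)$ is finite by Theorem~\ref{theorem:threefolds}, so $\Aut^0(X)$ acts fiberwise over $V_d$. For type $\mathrm{I}_d$ we obtain the group $H^0(V_d,H)\rtimes\Gm$, where $h^0(V_d,H)=d+2$. For type $\mathrm{II}_d$ we obtain the stabilizer of $\infty$ in $\PGL_2(\CC)$. For type $\mathrm{III}_d$ we obtain the stabilizer of $S$ in $H^0(V_d,H)\rtimes\Gm$. It equals $\Gm$, because no non-zero section of $H$ vanishes on $S\in|2H|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(ii)]
In the numbering of~\cite{IP} and~\cite{CPS}, the families of smooth Fano threefolds that contain irrational members are the following $17$ ones (see~\cite[\S12]{IP}):
\begin{equation}
\label{eq:seventeen}
\begin{gathered}
1.1,\ 1.2,\ 1.3,\ 1.4,\ 1.5,\ 1.7,\ 1.11,\ 1.12,\ 1.13,\\
2.1,\ 2.2,\ 2.3,\ 2.5,\ 2.6,\ 2.8,\ 2.11,\ 3.1.
\end{gathered}
\end{equation}
Together with Example~\ref{example:nine}, this gives $26$ families of fourfolds. They are distinguished by the invariants $\rho$, $(-K)^4$, and $h^{1,2}$. Their automorphism groups are infinite by Lemma~\ref{lemma:invariants}.

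A very general member of each family is birational to $\PP^1\times V$, where $V$ is very general in one of the families~\eqref{eq:seventeen}. For the families $1.7$, $1.13$, $2.5$, and $2.11$, the threefold $V$ is birational to a very general cubic, which is not stably rational by~\cite{EGS}. For the remaining ones, $V$ is not stably rational by~\cite[Theorem~1]{HT}.
\end{proof}

\appendix
\section{The table}
\label{section:table}

Table~\ref{table:main} lists the exceptions in Theorem~\ref{theorem:main}. In its first row, $V$ is an irrational threefold from one of the families~\eqref{eq:seventeen}. Each of the other rows accounts for the three families with $d=1,2,3$.

\begin{table}[h]
\caption{Families containing irrational smooth Fano fourfolds with infinite automorphism groups}
\label{table:main}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Type & Families & $\rho$ & $(-K)^4$ & $h^{1,2}$ & $h^{1,3}$ & $\Aut^0$\\
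\hline\hline
$\PP^1\times V$ & $17$ & $\rho(V)+1$ & $8(-K_V)^3$ & $h^{1,2}(V)$ & $0$ & $\PGL_2(\CC)$\\
\hline
$\mathrm{I}_d$ & $3$ & $2$ & $80d$ & $21,10,5$ & $0$ & $(\Ga)^{d+2}\rtimes\Gm$\\
\hline
$\mathrm{II}_d$ & $3$ & $3$ & $47d$ & $21,10,5$ & $0$ & $\Ga\rtimes\Gm$\\
\hline
$\mathrm{III}_d$ & $3$ & $3$ & $30d$ & $21,10,5$ & $1$ & $\Gm$\\
\hline
\end{tabular}
\end{table}

\end{document}
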